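\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+^*}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hred}{\underline{H}}
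\newcommand{\betar}{\underline{\beta}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\oIm}{\overline{\operatorname{Im}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf $L^2$-Betti numbers and cross sections\vspace{0.5ex}\\ for arbitrary locally compact groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Kyed, Petersen and Vaes identified the $L^2$-Betti numbers of a unimodular locally compact group with those of the cross section equivalence relation of any free ergodic probability measure preserving action. We extend their theorem to all locally compact second countable groups, to nonergodic actions and, through the Maharam extension, to nonsingular actions. For a nonunimodular group $G$, the coefficients are taken in the continuous core of the group von Neumann algebra. We also prove that the statement with coefficients in $L^2(G)$ fails in every positive degree: for each $n \geq 1$, the cross section equivalence relation does not determine whether the $n$-th reduced cohomology of the regular representation vanishes. Replacing $G$ by the kernel of its modular function fails as well.
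\end{abstract}

\section{Introduction}

$L^2$-Betti numbers go back to Atiyah \cite{At76}. They were extended to measured foliations by Connes \cite{Co79} and to all countable groups by Cheeger and Gromov \cite{CG86}. Gaboriau \cite{Ga02} showed that they belong to measured group theory: every countable probability measure preserving (pmp) equivalence relation $\cR$ has $L^2$-Betti numbers $\beta_n^{(2)}(\cR)$, and for the orbit relation of a free action these are the $L^2$-Betti numbers of the acting group.

Building on L\"uck's dimension theory \cite{Lu02}, Petersen \cite{Pe13} defined $\beta^n_{(2)}(G) = \dim_{LG} H^n(G,L^2(G))$ for every unimodular locally compact second countable (lcsc) group $G$. Write $\betar^n_{(2)}(G)$ for the dimension of the reduced cohomology $\Hred^n(G,L^2(G))$. The main theorem of Kyed, Petersen and Vaes \cite[Theorem A]{KPV15} says that
\begin{equation}\label{eq.KPV}
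\beta^n_{(2)}(G) = \betar^n_{(2)}(G) = \frac{1}{\covol Y}\, \beta_n^{(2)}(\cR)
\end{equation}
whenever $\cR$ is the equivalence relation on a cross section $Y$ of a free ergodic pmp action of a unimodular group $G$.

Subsequent work on these invariants, such as the Plancherel formula of \cite{PV14} and the coarse invariance theorem of \cite{SS18}, also assumes unimodularity. Measured group theory has meanwhile moved beyond this assumption. Koivisto, Kyed and Raum \cite{KKR21} described measure equivalence of general lcsc groups in terms of cross sections. Nonunimodular groups are the main tool in the classification of Baumslag--Solitar groups by Gaboriau, Poulin, Tserunyan, Tucker-Drob and Wr\'obel \cite{GPTTW26}. To our knowledge, no version of \eqref{eq.KPV} was available for such groups.

If $G$ is not unimodular, the Plancherel weight on $LG$ is not a trace and $\cR$ is not pmp, so that neither side of \eqref{eq.KPV} is defined. For $\cR$ there is a canonical remedy, the Maharam extension. For $G$ there are three natural candidates.
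\begin{enumerate}
\item Keep the module $L^2(G)$ and only ask whether $\Hred^n(G,L^2(G))$ vanishes.
\item Replace $G$ by the kernel of its modular function, which is unimodular.
\item Replace $LG$ by its continuous core, which has a canonical trace.
\end{enumerate}
We prove that with the third choice, \eqref{eq.KPV} holds for all lcsc groups and all free pmp actions. We construct counterexamples for the other two choices.

\subsection{Notation and conventions}

We denote by $\lambda$ a left Haar measure on the lcsc group $G$ and by $\Delta$ the modular function, so that $\lambda(Ag) = \Delta(g)\lambda(A)$. The right Haar measure is $\rho(A) = \lambda(A^{-1})$, that is, $d\rho = \Delta^{-1} d\lambda$. We put $G_0 := \Ker \Delta$. This group is unimodular, and it is noncompact when $G$ is nonunimodular \cite[Section 4.6]{KPV15}.

All actions are Borel actions on standard $\sigma$-finite measure spaces. We discard invariant null sets without mention, and write `free' for `essentially free'. Every lcsc group has a free mixing pmp action \cite[Remark 1.1]{KPV15}. A \emph{cross section} of a free action $G \actson X$ is a Borel set $Y \subset X$ such that $G \cdot Y$ is conegligible and the action map $U \times Y \to X$ is injective for some compact neighborhood $U$ of $e$. The restriction $\cR$ of the orbit equivalence relation to $Y$ has countable classes and is called the \emph{cross section equivalence relation}.

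\subsection{The main results}

We call an action $G \actson (B,m)$ \emph{tracial} if $m(g \cdot A) = \Delta(g)^{-1} m(A)$ for all $g \in G$ and all Borel sets $A$. The crossed product $N_B := L^\infty(B) \rtimes G$ then has a canonical trace, and we put
$$\beta^n_{(2)}(G \actson B) := \dim_{N_B} H^n\bigl(G, L^2_{\rm loc}(B,L^2(G))\bigr) \; .$$
Reduced cohomology gives $\betar^n_{(2)}(G \actson B)$. The details are in Section \ref{sec.def}.

If $G$ is unimodular, let $B_G$ be the one point probability space. Otherwise, let $B_G = \Rp$ with the Lebesgue measure and the action $g \cdot s = \Delta(g)^{-1} s$, so that $N_{B_G}$ is the continuous core of $LG$. We define
$$\beta^n_{(2)}(G) := \beta^n_{(2)}(G \actson B_G) \quad\text{and}\quad \betar^n_{(2)}(G) := \betar^n_{(2)}(G \actson B_G) \; .$$
For unimodular groups, this is exactly Petersen's definition.

Let $\cR$ be a countable nonsingular equivalence relation on a probability space $(Y,\nu)$. Its Maharam extension $\widetilde{\cR}$ on $Y \times \Rp$ is given by $(y,s) \sim (\varphi(y), s/D_\varphi(y))$, where $\varphi$ runs through the full pseudogroup and $D_\varphi = d(\nu \circ \varphi)/d\nu$. It preserves $\nu \times ds$. We define $\beta_n^{(2)}(\cR)$ as Gaboriau's $L^2$-Betti number of the pmp equivalence relation $\widetilde{\cR}_{|Y \times (0,1]}$. When $\nu$ is invariant, this relation is $\cR \times \id$ and we get the usual number.

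For a cross section $Y$ of a free pmp action $G \actson (X,\mu)$, there are a unique probability measure $\nu$ on $Y$ and a unique constant $\covol Y > 0$ such that the action map sends $\lambda_{|U} \times \nu$ to $\covol Y \cdot \mu_{|U \cdot Y}$. The relation $\cR$ is nonsingular for $\nu$.

\begin{theoremletter}\label{thm.A}
Let $G$ be any lcsc group and $G \actson (X,\mu)$ any free pmp action. If $Y$ is a cross section with equivalence relation $\cR$, then for all $n \geq 0$,
$$\beta^n_{(2)}(G) = \betar^n_{(2)}(G) = \frac{1}{\covol Y}\, \beta_n^{(2)}(\cR) \; .$$
\end{theoremletter}

We deduce this from a result that also allows infinite measures and nonfree actions. A cross section $Y$ of a free tracial action $G \actson (X,m)$ carries a unique $\sigma$-finite measure $\nu_Y$ such that the action map sends $\rho_{|U} \times \nu_Y$ to $m_{|U \cdot Y}$. This \emph{transverse measure} is $\cR$-invariant, and we put
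\begin{equation}\label{eq.bn}
b_n(\cR,\nu_Y) := \sup \bigl\{ \nu_Y(Y_0) \, \beta_n^{(2)}(\cR_{|Y_0}) \bigm| Y_0 \subset Y, \; 0 < \nu_Y(Y_0) < \infty \bigr\} \; .
\end{equation}

\begin{theoremletter}\label{thm.B}
Let $G \actson B$ be any tracial action of a lcsc group. Let $G \actson X$ be a free tracial action that admits an equivariant measure preserving map $X \to B$. For every cross section $Y \subset X$ and all $n \geq 0$,
$$\beta^n_{(2)}(G \actson B) = \betar^n_{(2)}(G \actson B) = b_n(\cR,\nu_Y) \; .$$
The supremum in \eqref{eq.bn} is attained by every $Y_0$ of finite measure that meets almost every orbit.
\end{theoremletter}

Such an $X$ always exists: take the product of $B$ and a free pmp action. Moreover, every nonsingular action has a canonical tracial extension, its modular Maharam extension (see e.g.\ \cite[Section 2.2]{Be22}). In this way, Theorem \ref{thm.B} applies to all nonsingular actions.

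\begin{corollaryletter}\label{cor.C}
Let $G$ be a nonunimodular lcsc group and $n \geq 0$.
\begin{enumerate}
\item We have $\beta^n_{(2)}(G) \in \{0,\infty\}$.
\item If $\Delta(G)$ is closed in $\Rp$, then $\beta^n_{(2)}(G) = \beta^n_{(2)}(G_0)$.
\item If $G'$ is a nonunimodular lcsc group that is measure equivalent to $G$, then $\beta^n_{(2)}(G') = \beta^n_{(2)}(G)$.
\item If $G$ is amenable, then $\beta^n_{(2)}(G) = 0$.
\item If $G$ is nonamenable and $H^1(G,L^2(G)) \neq 0$, then $\beta^1_{(2)}(G) = \infty$.
\end{enumerate}
\end{corollaryletter}

For a unimodular group, \eqref{eq.KPV} and \cite[Porism 2.10]{KPV15} show that $\Hred^n(G,L^2(G))$ vanishes if and only if $\beta_n^{(2)}(\cR) = 0$. In degree zero, this concerns only the compactness of $G$. In every other degree, no invariant of $\cR$ can play this role for general groups.

\begin{theoremletter}\label{thm.D}
For every $n \geq 1$, there are nonunimodular lcsc groups $G$ and $G'$ that admit free ergodic pmp actions with isomorphic cross section equivalence relations and that satisfy
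$$\Hred^n(G,L^2(G)) \neq 0 \quad\text{and}\quad \Hred^n(G',L^2(G')) = 0 \; .$$
For $n \geq 2$, they can be taken to be connected solvable Lie groups. For $n = 1$, they can be taken totally disconnected and nonamenable.
\end{theoremletter}

So the vanishing of $\Hred^n(G,L^2(G))$ for noncompact amenable groups in \cite[Theorem C]{KPV15} really needs unimodularity. Together with Corollary \ref{cor.C}, the examples also show that neither of the conditions $\Hred^n(G,L^2(G)) = 0$ and $\beta_n^{(2)}(\cR) = 0$ implies the other in general. Our groups in degree one are given by infinite presentations, and we do not know whether there are compactly generated examples in that degree.

By Corollary \ref{cor.C}.2, when $\Delta(G)$ is closed, the numbers in Theorem \ref{thm.A} are those of a unimodular subgroup. Our last result shows that this reduction is not possible in general.

\begin{theoremletter}\label{thm.E}
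There is a totally disconnected lcsc group $G$ with $\beta^1_{(2)}(G) = 0$ and $\beta^1_{(2)}(G_0) = \infty$.
\end{theoremletter}

The proof of Theorem \ref{thm.B} follows the general plan of \cite{KPV15}. The change of coefficients in Proposition \ref{prop.change} and the corner in Lemma \ref{lem.corner} are adapted from that paper, and we use its dimension theory. The comparison of the continuous and discrete complexes is done by averaging, as is customary in coarse cohomology (cf.\ \cite{SS18}). The examples are constructed in Section \ref{sec.examples}.

\section{\boldmath Cohomology and $L^2$-Betti numbers of tracial actions}\label{sec.def}

\subsection{The coefficient module}

Fix a tracial action $G \actson (B,m)$. For functions on $B \times G$, write
$$(a * a')(b,g) = \int_G a(b,h) \, a'(h^{-1} \cdot b, h^{-1} g) \, d\lambda(h) \quad\text{and}\quad a^*(b,g) = \overline{a(g^{-1} \cdot b, g^{-1})} \; .$$
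Traciality says precisely that $(b,g) \mapsto (g^{-1} \cdot b,g^{-1})$ preserves $m \times \lambda$. So the functions $a \in L^2(B \times G)$ for which $\int |a(b,g)| \, d\lambda(g)$ and $\int |a^*(b,g)| \, d\lambda(g)$ are essentially bounded in $b$ form a Hilbert algebra with an isometric involution. Its von Neumann algebra is $N_B = L^\infty(B) \rtimes G$. We thus get a normal semifinite faithful trace with $\Tr(a^* a) = \|a\|_2^2$, and $L^2(N_B) = L^2(B \times G)$.

We let $G$ act on functions on $B \times G$ by
\begin{equation}\label{eq.action}
(g \cdot \xi)(b,h) = \xi(g^{-1} \cdot b, g^{-1} h) \; .
\end{equation}
On $L^2(N_B)$, this is left multiplication by $\Delta(g)^{-1/2} u_g$, where $u_g \in N_B$ are the canonical unitaries.

In Sections \ref{sec.def} and \ref{sec.cross}, we fix increasing compact symmetric neighborhoods $K_k$ of $e$ whose interiors cover $G$. An \emph{exhaustion} of $B$ is an increasing sequence of Borel sets $B_k$ of finite measure that covers $B$ and such that every $K_k \cdot B_k$ is contained in some $B_l$. Exhaustions exist. Indeed, if the sets $A_k$ have finite measure and increase to $B$, we can take
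$$B_k = \bigl\{ b \in B \bigm| \lambda(\{g \in K_k \mid g^{-1} \cdot b \in A_k\}) \geq 1/k \bigr\} \; .$$
These sets have finite measure by Markov's inequality, and $K_k \cdot B_k \subset B_l$ when $l \geq k$ and $K_k K_k \subset K_l$. For $B = \Rp$, we use $B_k = (0,k]$.

Given an exhaustion, let $\cH_B = L^2_{\rm loc}(B,L^2(G))$ be the Fr\'echet space of functions that are square integrable on every $B_k \times G$. It is the inverse limit of the right Hilbert $N_B$-modules $1_{B_k} L^2(N_B)$. Formula \eqref{eq.action} defines a continuous action of $G$ on $\cH_B$ that commutes with the right action of $N_B$.

\begin{definition}
We put $\beta^n_{(2)}(G \actson B) = \dim_{N_B} H^n(G,\cH_B)$ and $\betar^n_{(2)}(G \actson B) = \dim_{N_B} \Hred^n(G,\cH_B)$.
\end{definition}

Here $H^n$ is continuous cohomology and $\Hred^n$ is its largest Hausdorff quotient. By a theorem of Blanc, both are computed by the inhomogeneous cochain complex $L^2_{\rm loc}(G^n,\cH_B)$, see \cite[Proposition 2.6]{KPV15}. The facts (D1)--(D4) about $\dim_{N_B}$ that we use are listed in Appendix \ref{app.dim}. We prove Theorem \ref{thm.B} for an arbitrary exhaustion, so the choice of exhaustion turns out to be irrelevant.

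\subsection{Change of coefficients}

\begin{proposition}\label{prop.change}
Let $X \to B$ be an equivariant measure preserving map between tracial actions, and give $X$ the preimage $(X_k)$ of an exhaustion $(B_k)$. Then
$$\beta^n_{(2)}(G \actson B) \leq \beta^n_{(2)}(G \actson X) \quad\text{and}\quad \betar^n_{(2)}(G \actson B) = \betar^n_{(2)}(G \actson X) \; .$$
Moreover, $\betar^n_{(2)}(G \actson B) = 0$ if and only if $\Hred^n(G,\cH_B) = 0$.
\end{proposition}

\begin{proof}
Pulling back functions gives a trace preserving inclusion of $N := N_B$ into $M := N_X$. Let $E : M \to N$ be the trace preserving conditional expectation. The inclusion $\theta : L^2(N) \to L^2(M)$ and its adjoint $\cE$ commute with left multiplication by $u_g$ and by $1_{B_k}$. So they extend to continuous $G$-$N$-linear maps between $\cH_B$ and $\cH_X$, and $\cE(\theta(\xi) a) = \xi E(a)$ for all $a \in M$. The induced maps in cohomology satisfy the same identity, and (D3) gives the inequality.

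For $W = B$ or $X$, let $D_k(W) \subset Z_k(W)$ be the closures in $L^2(K_k^n \times W_k \times G)$ of the restrictions of the $n$-coboundaries and of the $n$-cocycles. The natural maps $\Hred^n(G,\cH_W) \to Z_k(W)/D_k(W)$ have dense range, and their kernels decrease to $\{0\}$. By (D2),
\begin{equation}\label{eq.limit}
\betar^n_{(2)}(G \actson W) = \sup_k \, \dim_{N_W} Z_k(W)/D_k(W) \; .
\end{equation}
A nonzero Hilbert module has nonzero dimension, so the last statement follows.

Let $q \in \operatorname{B}(L^2(K_k^n)) \mathbin{\overline{\otimes}} N$ be the projection onto $Z_k(B)$. Its range on $L^2(K_k^n) \otimes L^2(M)$ is the closed linear span of $\theta(Z_k(B)) M$, which lies in $Z_k(X)$. Conversely, take $\xi \in Z_k(X)$. For all $a \in M$, we have $\cE(\xi a) \in Z_k(B)$, so that $\cE((1-q)\xi a) = 0$. Hence $(1-q)\xi = 0$. Thus $Z_k(B)$ and $Z_k(X)$ are given by the same projection. The same argument applies to $D_k$, and \eqref{eq.limit} gives the equality.
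\end{proof}

\section{\boldmath $L^2$-Betti numbers of cross section equivalence relations}\label{sec.cross}

\subsection{Transverse measures}

The following is a special case of Connes's theory of transverse measures \cite{Co79}. Let $Y$ be a cross section of a free action $G \actson (X,m)$, and define a $\sigma$-finite measure on $G \times Y$ by
$$A \mapsto \int_X \# \{(g,y) \in A \mid g \cdot y = x\} \, dm(x) \; .$$
If the action is pmp, this measure is invariant under left translation. By uniqueness of the Haar measure, it is the product of $\lambda$ and a measure on $Y$. The latter is finite because $m(U \cdot Y) \leq 1$, and it is $(\covol Y)^{-1} \nu$ by definition. If the action is tracial, the same reasoning shows that the measure has the form $\rho \times \nu_Y$.

Assume from now on that $G \actson (X,m)$ is free and tracial. We equip each orbit $G \cdot x$ with the image $\ell$ of $\rho$ under $g \mapsto g \cdot x$. This does not depend on the point $x$ in the orbit.

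\begin{lemma}\label{lem.transport}
Let $f \geq 0$ be a Borel function of finitely many points in a common orbit, where each variable ranges over $X$ or over some cross section. Single out one variable. Integrate all other variables over its orbit, using $\ell$ or the counting measure, and then integrate the chosen variable, using $m$ or the transverse measure. The result does not depend on the chosen variable. In particular, $\nu_Y$ is $\cR$-invariant.
\end{lemma}

\begin{proof}
By Fubini's theorem, it suffices to treat two variables. If both range over $X$, the statement is traciality. If exactly one does, it is the definition of the transverse measure. If both range over cross sections, write
$$f(y,y') = \rho(U)^{-1} \int f(y,y') \, 1_{U \cdot y}(x) \, d\ell(x)$$
and apply the previous case twice.
\end{proof}

All spaces of tuples below carry the measure given by Lemma \ref{lem.transport}.

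\subsection{A corner of the crossed product}

Put $M := N_X$. Through $(x,g) \mapsto (x,g^{-1} \cdot x)$, we view elements of $L^2(M)$ as kernels $a(x,z)$ with $z \in G \cdot x$. The product becomes composition of kernels with respect to $\ell$.

\begin{lemma}\label{lem.corner}
Let $Y_0 \subset Y$ with $0 < \nu_Y(Y_0) < \infty$. There is a projection $p \in M$, increasing with $Y_0$, with the following properties.
\begin{enumerate}
\item $\Tr(p) = \nu_Y(Y_0)$, and the central support of $p$ is $1_{G \cdot Y_0}$.
\item There is an isomorphism $pMp \cong L(\cR_{|Y_0})$ that preserves the normalized traces.
\item Right multiplication by $p$ is the projection onto the kernels that, in the last variable, are constant on every $U \cdot y$ with $y \in Y_0$ and vanish elsewhere. If we view these as functions of $y \in Y_0$, the right action of $pMp$ becomes the usual right action of $L(\cR_{|Y_0})$.
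\end{enumerate}
\end{lemma}

\begin{proof}
For a function $a$ on $\cR_{|Y_0}$, put $(Ja)(g \cdot y,g' \cdot y') = \rho(U)^{-1} a(y,y')$ when $g,g' \in U$, and $Ja = 0$ elsewhere. Since $\ell(U \cdot y) = \rho(U)$, the map $J$ preserves products, adjoints and $L^2$-norms. Let $p$ be the image of the indicator function of the diagonal. Then $p$ is a projection of trace $\nu_Y(Y_0)$, and multiplying by $p$ averages over the sets $U \cdot y$ with $y \in Y_0$. So $J$ maps $L^2(\cR_{|Y_0})$ onto $p L^2(M) p$. This gives 2 and 3.

Choose an orthonormal basis $(f_i)$ of $L^2(U,\rho)$ consisting of bounded functions. Define kernels by $v_i(g \cdot y,g' \cdot y) = \rho(U)^{-1/2} f_i(g)$ for $g,g' \in U$ and $y \in Y_0$, and by zero elsewhere. Then $v_i^* v_i = p$ and $\sum_i v_i v_i^* = 1_{U \cdot Y_0}$. So the central support of $p$ dominates all $u_g 1_{U \cdot Y_0} u_g^*$. Their supremum is the central projection $1_{G \cdot Y_0}$.
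\end{proof}

\subsection{Proof of Theorem \ref{thm.B}}

Fix an exhaustion of $B$ and let $(X_k)$ be its preimage. By \cite[Theorem 4.2]{KPV15}, which goes back to Forrest, every free nonsingular action of a lcsc group has a cocompact cross section. So, besides the given cross section $Y$, we have a cross section $S$ and a compact set $K$ with $K \cdot S = X$. We may assume that the same $U \subset K$ works for $Y$ and $S$. Choose a Borel map $\pi : X \to S$ such that $x \in K \cdot \pi(x)$ for all $x$, and $\pi(g \cdot s) = s$ for $g \in U$ and $s \in S$. We use three finiteness properties.
\begin{itemize}
\item We have $\ell(\pi^{-1}(s)) \leq \rho(K)$ for all $s \in S$.
\item For fixed $k$, the cardinality of $S \cap K_k \cdot x$ is bounded in $x$. Indeed, $K_k$ is covered by finitely many sets $U^{-1} g$, and $U^{-1} g \cdot x$ contains at most one point of $S$.
\item We have $\nu_S(S \cap X_k) < \infty$, because $U \cdot (S \cap X_k)$ is contained in some $X_l$.
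\end{itemize}

Call a tuple $(x_0,\ldots,x_n)$ \emph{$k$-small} if $x_i \in X_k$ and $x_i \in K_k \cdot x_j$ for all $i,j$. Let $\cC^n(X)$ be the Fr\'echet space of functions $\xi(x_0,\ldots,x_n;z)$ of $n+2$ points in a common orbit that, for every $k$, are square integrable on the set where $(x_0,\ldots,x_n)$ is $k$-small. There is no restriction on $z$, and $M$ acts on the right in this variable. With the usual coboundary
$$(d\xi)(x_0,\ldots,x_{n+1};z) = \sum_{i=0}^{n+1} (-1)^i \, \xi(x_0,\ldots,\widehat{x_i},\ldots,x_{n+1};z) \; ,$$
we get a complex $\cC(X)$ of Fr\'echet $M$-modules. Define $\cC(S)$ in the same way, with $x_0,\ldots,x_n \in S$ and $z \in X$. Let $\cA \subset \cC(S)$ be the subcomplex of functions that are alternating in $x_0,\ldots,x_n$.

\begin{step}\label{step.1}
There are $M$-linear isomorphisms $H^n(G,\cH_X) \cong H^n(\cA)$ and $\Hred^n(G,\cH_X) \cong \Hred^n(\cA)$.
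\end{step}

\begin{proof}
Consider the change of variables from $(g_1,\ldots,g_n,x,h) \in G^n \times X \times G$ to
$$x_0 = x \; , \quad x_i = (g_1 \cdots g_i)^{-1} \cdot x \; , \quad z = h^{-1} \cdot x \; .$$
It is measure preserving. By the definition of an exhaustion, the sets $K_k^n \times X_k$ correspond to a sequence that is cofinal with the sets of $k$-small tuples. So $L^2_{\rm loc}(G^n,\cH_X) \cong \cC^n(X)$. By \eqref{eq.action}, the inhomogeneous coboundary becomes $d$.

Let $\pi^* : \cC(S) \to \cC(X)$ be composition with $\pi$ in the variables $x_i$. Let $\alpha : \cC(X) \to \cC(S)$ be given by averaging over $U \cdot s_0 \times \cdots \times U \cdot s_n$. These are $M$-linear chain maps and $\alpha \pi^* = \id$. Write $P x$ in place of a variable to indicate that this variable is averaged over $U \cdot \pi(x)$, and put
$$(T\xi)(x_0,\ldots,x_{n-1};z) = \sum_{i=0}^{n-1} (-1)^i \, \xi(Px_0,\ldots,Px_i,x_i,\ldots,x_{n-1};z) \; .$$
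The prism formula gives $dT + Td = \id - \pi^* \alpha$.

The maps $\pi^*$, $\alpha$ and $T$ are continuous. Indeed, for each $k$ there is an $l$ such that their values on $k$-small tuples only involve $l$-small tuples. The Cauchy--Schwarz inequality bounds the square of each average by a constant times the integral of $|\xi|^2$. By Lemma \ref{lem.transport}, we may then first integrate out the variables that do not occur in $\xi$. Each of these is either determined by the other variables or ranges over a fiber of $\pi$, which has measure at most $\rho(K)$. So $\cC(X)$ and $\cC(S)$ are homotopy equivalent complexes of Fr\'echet $M$-modules.

Finally, antisymmetrization is a chain map of $\cC(S)$ onto $\cA$. By acyclic models, it is homotopic to the identity through a universal formula: the value of the homotopy at a tuple is a fixed finite linear combination of values at tuples formed from its entries. Every point of $S$ belongs to boundedly many $k$-small tuples of a given length, so this homotopy is continuous. It is also $M$-linear.
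\end{proof}

\begin{step}\label{step.2}
For $Y_0$ and $p$ as in Lemma \ref{lem.corner}, we have
$$\dim_{pMp} H^n(\cA) p = \dim_{pMp} \Hred^n(\cA) p = \beta_n^{(2)}(\cR_{|Y_0}) \; .$$
\end{step}

\begin{proof}
For $y \in Y_0$, let $\Sigma_y$ be the simplicial complex of all finite subsets of $S \cap G \cdot y$. Choose a Borel map that assigns to every $s \in S \cap G \cdot Y_0$ a point of $Y_0$ in its orbit. Its graph is a fundamental domain for the action of $\cR_{|Y_0}$ on the vertices. So $\Sigma = (\Sigma_y)$ is an $\cR_{|Y_0}$-simplicial complex with contractible fibers, in the sense of \cite[D\'efinition 2.6]{Ga02}.

The $k$-small simplices form invariant subcomplexes $\Sigma_k$ that increase to $\Sigma$. In $\Sigma_k$, each vertex lies in boundedly many simplices. By Lemma \ref{lem.transport}, the fundamental domain for its vertices has measure at most $\nu_S(S \cap X_k) < \infty$. So $\Sigma_k$ is uniformly locally bounded, and its $L^2$-chain modules are finite dimensional. For any such exhaustion of a complex with contractible fibers, \cite[Proposition 3.9, Th\'eor\`eme 3.13 and D\'efinition 3.14]{Ga02} give
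$$\beta_n^{(2)}(\cR_{|Y_0}) = \lim_k \, \lim_l \, \dim_{L(\cR_{|Y_0})} \oIm\bigl( \Hred_n^{(2)}(\Sigma_k) \to \Hred_n^{(2)}(\Sigma_l) \bigr) \; ,$$
where $\Hred_n^{(2)}$ is reduced $L^2$-homology and $\oIm$ is the closure of the image. Passing to adjoints, we may replace these maps by the restriction maps in reduced $L^2$-cohomology.

By Lemma \ref{lem.corner}, the complex $\cA p$ is the inverse limit of the $L^2$-cochain complexes of the $\Sigma_k$. Since $p$ acts as a continuous idempotent chain map, $H^n(\cA) p = H^n(\cA p)$ and $\Hred^n(\cA) p = \Hred^n(\cA p)$. Now apply Lemma \ref{lem.inverse}.
\end{proof}

\begin{proof}[{\bf End of the proof of Theorem \ref{thm.B}}]
Let $Y_0$ increase to $Y$. The projections $p$ increase and their central supports tend to $1$. So the two steps and (D1) give
$$\beta^n_{(2)}(G \actson X) = \betar^n_{(2)}(G \actson X) = b_n(\cR,\nu_Y) \; .$$
If $Y_0$ meets almost every orbit, then $p$ has central support $1$, and (D1) shows that this number equals $\nu_Y(Y_0) \, \beta_n^{(2)}(\cR_{|Y_0})$. Finally, Proposition \ref{prop.change} gives
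$$\betar^n_{(2)}(G \actson X) = \betar^n_{(2)}(G \actson B) \leq \beta^n_{(2)}(G \actson B) \leq \beta^n_{(2)}(G \actson X) \; ,$$
and the two outer terms are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm.A}}

If $G$ is unimodular, apply Theorem \ref{thm.B} to the map from $X \times (0,1]$ to a point, with $G$ acting trivially on $(0,1]$, and to the cross section $Y \times (0,1]$.

Assume that $G$ is nonunimodular. The diagonal action on $X \times \Rp$ is free and tracial, it maps onto $B_G$, and $Y \times \Rp$ is a cross section. Under $(g,y,s) \mapsto (g \cdot y, \Delta(g)^{-1} s)$ with $g \in U$, the measure $\mu \times ds$ corresponds to $(\covol Y)^{-1} \, \rho \times \nu \times ds$. So the transverse measure is $(\covol Y)^{-1} \, \nu \times ds$. By Lemma \ref{lem.transport}, it is invariant under the relation $(y,s) \sim (g \cdot y, \Delta(g)^{-1} s)$. This says that $\cR$ is nonsingular with Radon--Nikodym cocycle $\Delta(g)$, and that the relation on $Y \times \Rp$ is $\widetilde{\cR}$. Theorem \ref{thm.B} gives
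\begin{equation}\label{eq.maharam}
\beta^n_{(2)}(G) = \betar^n_{(2)}(G) = (\covol Y)^{-1} \, b_n(\widetilde{\cR},\nu \times ds) \; .
\end{equation}
It remains to see that $Y \times (0,1]$ meets almost every orbit. Take $t \in G$ with $\Delta(t) > 1$. By Poincar\'e recurrence, almost every $x \in U \cdot Y$ satisfies $t^j \cdot x \in U \cdot Y$ for infinitely many $j \geq 0$. Since $\Delta$ is bounded on $U$, the orbit of $(x,s)$ then meets $Y \times (0,1]$ for every $s$. Countably many translates of $U \cdot Y \times \Rp$ cover $X \times \Rp$, so we are done. \qed

\subsection{Proof of Corollary \ref{cor.C}}

We use two results of \cite[Theorems A and B]{KKR21}. First, two nondiscrete lcsc groups are measure equivalent if and only if they have free ergodic pmp actions with stably isomorphic cross section equivalence relations. A nonnegligible subset of a cross section of an ergodic action is again a cross section, so these relations can then be taken isomorphic. Second, all nonunimodular amenable lcsc groups are measure equivalent.

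1. The map $(y,s) \mapsto (y,2s)$ is an automorphism of $\widetilde{\cR}$ that doubles the measure. So the number in \eqref{eq.maharam} equals twice itself.

2. Let $G \actson X$ be free, mixing and pmp. Then $G_0 \actson X$ is ergodic. Let $Y$ be a cross section for $G_0 \actson X$, with relation $\cR$ and transverse measure $\nu_Y$. Put $I = [1,q)$ if $\Delta(G) = q^{\Z}$ with $q > 1$, and $I = \{1\}$ if $\Delta(G) = \Rp$. Then $Y \times I$ is a cross section for $G \actson X \times \Rp$, with relation $\cR \times \id$.

In the first case, $G_0$ is open and the transverse measure is a multiple of $\nu_Y \times ds$. In the second case, $G \cdot (A \times \{1\})$ is negligible if and only if $G_0 \cdot A$ is. So the transverse measure is an invariant $\sigma$-finite measure equivalent to $\nu_Y$, and hence a multiple of $\nu_Y$ by ergodicity. In both cases, Theorem \ref{thm.B} for $G$ and for $G_0$ gives $\beta^n_{(2)}(G) = c \, \beta^n_{(2)}(G_0)$ with $0 < c < \infty$. Now use 1.

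3. An isomorphism of nonsingular equivalence relations induces a measure preserving isomorphism of their Maharam extensions. So 3 follows from \eqref{eq.maharam} and 1.

4. By 3, we may assume that $G$ is the $ax+b$ group. By 2, we then have $\beta^n_{(2)}(G) = \beta^n_{(2)}(\R) = 0$.

5. Assume that $\beta^1_{(2)}(G) = 0$ and let $c : G \to L^2(G)$ be a cocycle. By Proposition \ref{prop.change}, the cocycle $1 \otimes c : G \to \cH_{B_G}$ is a limit of coboundaries. The group $G_0$ acts trivially on $B_G$. Integrating over $(0,1]$, we see that $c_{|G_0}$ is a limit of coboundaries. Since $G_0$ is nonamenable, it has no almost invariant vectors in $L^2(G)$, so that its coboundaries form a closed subspace. We may thus assume that $c_{|G_0} = 0$. By normality, every $c(g)$ is then $G_0$-invariant, hence zero. So $H^1(G,L^2(G)) = 0$, and 5 follows from 1. \qed

\section{The regular representation and the modular kernel}\label{sec.examples}

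\subsection{\boldmath Solvable Lie groups: proof of Theorem \ref{thm.D} for $n \geq 2$}

We detect a cohomology class by pairing it with a closed form of complementary degree. This method is familiar from the $L^p$-cohomology of Lie groups, following Pansu; see \cite{BR21}.

Put $r = n-1 \geq 1$ and let $V$ be the space of real polynomials on $\R^r$ of degree at most $2r$. The group $\Gamma = \R^r \rtimes \R$, with product $(y,u)(y',u') = (y + e^u y',u+u')$, acts on $V$ by
$$((y,u) \cdot p)(s) = e^{-ru} \, p(e^{-u}(s-y)) \; .$$
Let $G = V \rtimes \Gamma$, with coordinates $(v,y,u)$. It is simply connected and solvable. It is nonunimodular, because $\operatorname{Ad}(0,0,1)$ has determinant at most $e^{r - r \dim V} < 1$.

The left invariant vector fields are spanned by $e^u \partial/\partial y_i$, by $\partial/\partial u$ and by the fields $X_p$, $p \in V$, that point in the direction $(y,u) \cdot p \in V$. All of them preserve the Lebesgue measure $dv \, dy \, du$, which is therefore a right Haar measure $\rho$. Fix the left invariant Riemannian metric for which these fields, with $p$ running through the monomials, are orthonormal. Denote by $|\cdot|$ the pointwise norm of forms and by $\vol$ the Riemannian measure. If $\Theta$ is the pullback to $G$ of the volume form $dv$ on $V$, then
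\begin{equation}\label{eq.vol}
|\Theta| \, d\vol = e^{-ru} \, d\rho \; .
\end{equation}

We realize the regular representation by right translation on $L^2(G,\rho)$. Its smooth vectors are the smooth functions all of whose left invariant derivatives lie in $L^2(G,\rho)$. Let $\Omega^j$ be the Fr\'echet space of $j$-forms whose coefficients in the left invariant coframe are smooth vectors. Since $G$ is contractible, the van Est theorem identifies $H^n(G,L^2(G))$, as a topological vector space, with the $n$-th cohomology of $(\Omega^*,d)$; see \cite[Chapitre III, \S 1 and \S 7]{Gu80}. To prove that $\Hred^n(G,L^2(G)) \neq 0$, it thus suffices to find a closed $\omega \in \Omega^n$ and a continuous functional on $\Omega^n$ that vanishes on $d\Omega^{n-1}$ but not on $\omega$.

\medskip\noindent{\bf Construction of the functional.}
Choose a smooth function $\chi$ on $\R$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Choose a smooth function $\psi_0$ on $\R^r$ that is $1$ for $|w| \leq 1$ and $0$ for $|w| \geq 2$. Put
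$$w := e^{-3u/2} y \quad\text{and}\quad \psi(y,u) := \chi(u) \, \psi_0(w) \; .$$
Let $W = X_p$ for $p(s) = 1 + |s|^{2r}$. At $(y,u)$, the direction of $W$ is the polynomial
$$W_{y,u}(s) = e^{-ru} + |e^{-3u/2} s - w|^{2r} \; .$$
On the support of $d\psi$, we have $u \geq 0$ and $|w| \leq 2$, and either $u \leq 1$ or $|w| \geq 1$. So there $W_{y,u}$ stays in a bounded subset of $V$, and $W_{y,u}(0) \geq e^{-r}$. Hence the functional $p \mapsto p(0)$ has a compact neighborhood $\Xi \subset V^*$ such that the open set
$$O := \{(y,u) \in \Gamma \mid \xi(W_{y,u}) > e^{-r}/2 \;\text{ for all } \xi \in \Xi\}$$
contains the support of $d\psi$.

Let $\cF$ be the space of forms on $V \times O$ whose coefficients can be written as $\int f(\xi,y,u) e^{i\xi(v)} \, d\xi$, with $f$ smooth on $V^* \times O$ and zero for $\xi \notin \Xi$. It is stable under $d$ and under the contraction $\iota_W$. In the left invariant coframe, the Lie derivative $\cL = d \iota_W + \iota_W d$ has the form $\partial + \cN$. Here $\partial$ applies $W$ to the coefficients, and $\cN$ is a constant matrix, which is nilpotent because $\operatorname{ad} W$ is. The operator $\partial$ multiplies $f$ by $i\xi(W_{y,u})$. So $\cL$ is invertible on $\cF$, with inverse the finite sum $\sum_j (-\cN)^j \partial^{-j-1}$. By Plancherel's theorem, $\cL^{-1}$ is bounded for the $L^2$-norm on each fiber $V \times \{(y,u)\}$, uniformly in $(y,u) \in O$.

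Fix a nonzero Schwartz function $\phi$ on $V$ with Fourier transform supported in $\Xi$. The form $\phi \Theta$ is closed, and $\cL^{-1}$ commutes with $d$. So $\gamma := \iota_W \cL^{-1}(\phi \Theta)$ satisfies $d\gamma = \phi \Theta$ on $V \times O$. Therefore
$$\eta := \psi \, \phi \, \Theta + d\psi \wedge \gamma$$
is a smooth closed form on $G$, of degree $\dim V = \dim G - n$. The function $|d\psi|$ is bounded, so that $\int_V |\eta|^2 \, dv \leq C |\Theta|^2$ on every fiber. Also, $\eta$ is supported where $u \geq 0$ and $|y| \leq 2 e^{3u/2}$. By \eqref{eq.vol} and the Cauchy--Schwarz inequality, every form $\alpha$, of any degree, satisfies
\begin{equation}\label{eq.pairing}
\int_G |\alpha| \, |\eta| \, d\vol \; \leq \; C' \Bigl( \int_0^\infty e^{-2ru} \, e^{3ru/2} \, du \Bigr)^{1/2} \, \|\alpha\|_{L^2(\rho)} \; .
\end{equation}
The integral on the right is finite. So $\Phi(\alpha) := \int_G \alpha \wedge \eta$ is a continuous functional on $\Omega^n$.

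The metric is complete, so there are compactly supported smooth functions $0 \leq f_j \leq 1$ with $f_j \to 1$ pointwise and $|df_j| \leq 1/j$. For $\alpha \in \Omega^{n-1}$, Stokes' theorem gives $\int f_j \, d\alpha \wedge \eta = - \int df_j \wedge \alpha \wedge \eta$. Letting $j \to \infty$ and using \eqref{eq.pairing} on both sides, we get $\Phi(d\alpha) = 0$.

\medskip\noindent{\bf Construction of the cocycle.}
Put $y' = e^{-u} y$. Let $\sigma$ be the pullback under $y'$ of a smooth $r$-form on $\R^r$ with integral $1$ and compact support in the open unit ball. Define the closed $n$-form
$$\omega := d\bigl( \chi(u-1) \, \overline{\phi(v)} \bigr) \wedge \sigma \; .$$
It is supported where $u \geq 1$ and $|y| \leq e^u$. The left invariant coefficients of $\sigma$ are compactly supported smooth functions of $y'$. Each $X_p$ is $e^{-ru}$ times a combination of constant vector fields on $V$, with coefficients that are polynomials in $e^{-u}$ and $y'$. Also, $\chi(u-1)$ is constant for $u \geq 2$. So the coefficients of $\omega$ and all their left invariant derivatives are bounded by $e^{-ru}$ times a rapidly decreasing function of $v$. Since $\int_1^\infty e^{-2ru} e^{ru} \, du < \infty$, we get $\omega \in \Omega^n$.

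On the support of $\omega$, we have $\eta = \phi \Theta$. Since $d\overline{\phi} \wedge \Theta = 0$,
$$\Phi(\omega) = \int_G \chi'(u-1) \, |\phi|^2 \; du \wedge \sigma \wedge \Theta = \pm \int_V |\phi|^2 \, dv \neq 0 \; .$$
So $\Hred^n(G,L^2(G)) \neq 0$.

Now put $G' = G \times \R$. The central subgroup $\R$, acting on the values of cochains, acts trivially on cohomology. So the average of a cocycle over $[0,j] \subset \R$ has the same reduced class as the cocycle itself. By the mean ergodic theorem, these averages tend to zero uniformly on compact sets. Hence $\Hred^n(G',L^2(G')) = 0$. Both $G$ and $G'$ are amenable and nonunimodular. By the results of \cite{KKR21} recalled above, they have free ergodic pmp actions with isomorphic cross section equivalence relations. \qed

\subsection{\boldmath Totally disconnected groups: proof of Theorem \ref{thm.D} for $n = 1$}

The remaining examples are given by generators and relations. In each case, the group is generated by a second countable profinite subgroup $K$ and countably many other elements, each of which conjugates an open subgroup of $K$ homeomorphically onto an open subgroup of $K$. It then has a unique lcsc group topology in which $K$ is open. A $1$-cocycle that vanishes on $K$ is automatically continuous, so it can be defined on the generators, subject only to the relations.

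We write $\F$ for the free group on two generators. The following lemma is standard.

\begin{lemma}\label{lem.normalize}
Let $G$ be a lcsc group with a discrete subgroup $\F \times \langle b \rangle \cong \F \times \Z$. Let $\cV$ be a Fr\'echet $G$-module whose restriction to this subgroup is a direct product of multiples of the regular representation. Every $1$-cocycle $G \to \cV$ is cohomologous to a cocycle $c$ with $c_{|\F} = 0$. Such a $c$ vanishes on the centralizer of $\F$, and it is a limit of coboundaries only if $c = 0$.
\end{lemma}

\begin{proof}
In each factor of $\cV$, nonamenability gives $\|\xi\| \leq C \max_f \|\xi - f\xi\|$, where $f$ runs through the two generators of $\F$. Since $(1-f) c(b^j) = (1-b^j) c(f)$, a cocycle $c$ is bounded on $\langle b \rangle$ in each factor. After subtracting a coboundary, $c(b) = 0$. Then $c(f)$ is $b$-invariant, hence zero. If $g$ commutes with $\F$, then $c(g)$ is $\F$-invariant, hence zero. Finally, if the coboundaries of $\xi_i$ converge to $c$, the above inequality gives $\xi_i \to 0$.
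\end{proof}

For a compact subgroup $C < G$, let $p_C$ be the projection of $L^2(G)$ onto the $C$-invariant vectors. Assume that $C$ and $C'$ both contain the compact open subgroup $K$ as a normal subgroup of index $q \geq 2$, and that they generate the amalgam $C *_K C'$. Then
\begin{equation}\label{eq.kesten}
\|p_C \, p_{C'}\| \leq 2 q^{-1/2} \; .
\end{equation}
Indeed, $L^2(G)^K$ is a multiple of the regular representation of $(C/K) * (C'/K)$. There, $q \, p_C p_{C'}$ is the adjacency operator between the two halves of the $q$-regular Bass--Serre tree, which has norm $2\sqrt{q-1}$ by \cite{Ke59}.

\medskip\noindent{\bf The groups.}
Let $P = \Q_2 \rtimes \langle t \rangle$, where $t x t^{-1} = x/2$. Put $K = \Z_2$ and $K_k = t^k K t^{-k}$, so that $[K_k : K] = 2^k$. Let $A = \bigoplus_{j \geq 0} \Z/2\Z$, with basis $a_0,a_1,\ldots$. For $j \geq 1$, choose $0 \leq i(j) < j$ in such a way that every nonnegative integer occurs infinitely often. Put $n_j = 16^{j+2}$ and $d_j = (j^2+1) n_j$, and choose $k_j$ with $2^{k_j/2} \geq 2 d_j^2$.

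For a countable group $\Lambda$, let $G_\Lambda$ be generated by the groups $P$, $\F$ and $A \times \Lambda$ and by letters $b,r_1,r_2,\ldots$, subject to the following relations.
\begin{itemize}
\item $K$ commutes with $A \times \Lambda$, with $b$ and with all $r_j$.
\item $\F$ commutes with $P$, with $b$ and with all $r_j$.
\item $\sigma_j^{n_j} = e$ for all $j \geq 1$, where $y_j := t^{k_j} a_{i(j)} t^{-k_j}$ and $\sigma_j := a_j (b y_j)^{d_j} r_j$.
\end{itemize}
Note that $y_j$ commutes with $K_{k_j} \supset K$, so that $\sigma_j$ commutes with $K$. If we kill $\F$ and use the $\sigma_j$ as generators in place of the $r_j$, we find the quotient
\begin{equation}\label{eq.quotient}
P *_K \Bigl( K \times \bigl( (A \times \Lambda) * \langle b \rangle * \langle \sigma_1 \rangle * \langle \sigma_2 \rangle * \cdots \bigr) \Bigr) \; , \quad\text{with } \langle \sigma_j \rangle \cong \Z/n_j\Z \; .
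\end{equation}
Killing all other generators also gives retractions of $G_\Lambda$ onto $\F$ and onto $\Lambda$. So $P$, $A \times \Lambda$ and $\F \times \langle b \rangle$ embed in $G_\Lambda$, and the last two intersect $K$ trivially. Thus $G_\Lambda$ is a totally disconnected lcsc group. It is nonunimodular because $P$ is open, and nonamenable because $\F$ is discrete.

Put $h_{j,l} = a_j (b y_j)^l b$ for $0 \leq l < d_j$, and let $p_j$ be the projection onto the vectors that are invariant under $K \times \langle \sigma_j \rangle$. By Lemma \ref{lem.normalize}, both $H^1(G_\Lambda,L^2(G_\Lambda))$ and its reduced version can be identified with the space of cocycles that vanish on $\F$, $P$, $b$ and all $r_j$. By the presentation, these correspond bijectively to the cocycles $c : A \times \Lambda \to L^2(G_\Lambda)^K$ that satisfy
\begin{equation}\label{eq.relation}
p_j \Bigl( c(a_j) + \sum_{l=0}^{d_j-1} h_{j,l} \, t^{k_j} \, c(a_{i(j)}) \Bigr) = 0 \quad\text{for all } j \geq 1 \; .
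\end{equation}
Indeed, the vector in brackets is $c(\sigma_j)$, and $c(\sigma_j^{n_j}) = n_j \, p_j \, c(\sigma_j)$.

\medskip\noindent{\bf Vanishing for $\Lambda = \Z^3$.}
Fix $j$ and let $g = h_{j,l}^{-1} \sigma_j^s h_{j,l'}$, with $0 \leq s < n_j$ and $(s,l) \neq (0,l')$. This element commutes with $K$. If we also kill $A \times \Lambda$ in \eqref{eq.quotient}, it becomes $b^{-l-1} \sigma_j^s b^{l'+1} \neq e$. By the normal form theorem, $K_{k_j}$ and $g K_{k_j} g^{-1}$ generate their amalgam over $K$ in that quotient, and hence also in $G_\Lambda$. So \eqref{eq.kesten} gives $|\langle g\xi,\xi \rangle| \leq d_j^{-2} \|\xi\|^2$ for every $K_{k_j}$-invariant vector $\xi$. For such $\xi$,
\begin{equation}\label{eq.expand}
\Bigl\| p_j \sum_l h_{j,l} \, \xi \Bigr\|^2 = \frac{1}{n_j} \sum_{s,l,l'} \langle h_{j,l}^{-1} \sigma_j^s h_{j,l'} \, \xi, \xi \rangle \geq \Bigl( \frac{d_j}{n_j} - 1 \Bigr) \|\xi\|^2 = j^2 \|\xi\|^2 \; .
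\end{equation}

Let $c$ satisfy \eqref{eq.relation}. Let $H$ be the kernel of the retraction onto $\Lambda$, and let $Q$ be multiplication by the indicator function of any one coset of $H$. It commutes with the action of $H$, and all group elements in \eqref{eq.relation} belong to $H$. Applying $Q$ to \eqref{eq.relation} and using \eqref{eq.expand} with $\xi = t^{k_j} Q c(a_{i(j)})$, we get
\begin{equation}\label{eq.growth}
\|Q c(a_j)\| \geq j \, \|Q c(a_{i(j)})\| \; .
\end{equation}
As a representation of $\Lambda$, we have $L^2(G_\Lambda) = \ell^2(\Z^3,L^2(H))$, and $Q$ is restriction to one point of $\Z^3$. Transience of $\Z^3$ means that $\|Q\xi\|^2 \leq C \sum_{x} \|(1-x)\xi\|^2$ for all $\xi$, where $x$ runs through the standard basis. For $a \in A$, we have $(1-x) c(a) = (1-a) c(x)$. So $\|Q c(a)\|$ is bounded on $A$. Every $i$ equals $i(j)$ for arbitrarily large $j$, so \eqref{eq.growth} forces $Q c(a_i) = 0$. The coset was arbitrary, and hence $c_{|A} = 0$. Then $c(x)$ is $A$-invariant for every $x \in \Lambda$, so that $c = 0$. We conclude that $H^1(G_{\Z^3},L^2(G_{\Z^3})) = 0$.

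\medskip\noindent{\bf Nonvanishing for $\Lambda = \bigoplus_{j \geq 0} \Z/2\Z$.}
Let $x_0,x_1,\ldots$ be a basis of $\Lambda$. Let $D_j$ be the group of order $4^{j+1}$ generated by $a_0,\ldots,a_j,x_0,\ldots,x_j$. Let $e_j$ be the projection onto the vectors on which $a_j$ acts by $-1$ and the other generators of $D_j$ act trivially. So $e_j = 4^{-j-1} \sum_{g \in D_j} \pm g$, with a plus sign at $g = e$.

For $g \in D_j \setminus \{e\}$, the quotient \eqref{eq.quotient} shows that $K \times \langle \sigma_j \rangle$ and its conjugate by $g$ generate their amalgam over $K$. By \eqref{eq.kesten}, for $j \geq 1$,
$$p_j e_j p_j \geq (4^{-j-1} - 2 n_j^{-1/2}) \, p_j = \tfrac12 \, 4^{-j-1} \, p_j \; .$$
So $p_j$ maps $e_j L^2(G_\Lambda)^K$ onto the range of $p_j$.

For any vectors $\eta_j \in e_j L^2(G_\Lambda)^K$, $j \geq 0$, the formula $c(g) = \sum_j (\eta_j - g \eta_j)$ defines a cocycle on $A \times \Lambda$, because for $g \in D_m$ the terms with $j > m$ vanish. The $j$-th equation in \eqref{eq.relation} says that $2 p_j \eta_j$ equals a certain vector in the range of $p_j$ that only depends on $\eta_0,\ldots,\eta_{j-1}$. So we can start with any $\eta_0 \neq 0$ and solve the equations one by one. Since $c(a_0) = 2\eta_0 \neq 0$, we get $\Hred^1(G_\Lambda,L^2(G_\Lambda)) \neq 0$.

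\medskip\noindent{\bf A common cross section.}
We argue as for free products and graph products of countable groups \cite{Ga05,HH22}. Put $\Lambda = \bigoplus \Z/2\Z$ and $\Lambda' = \Z^3$. By \cite{OW80}, these groups have free ergodic pmp actions on a space $Z$ with the same orbits. Let $G_\Lambda$ and $G_{\Lambda'}$ act on $Z$ through their retractions.

Define a cocycle $\kappa : G_\Lambda \times Z \to G_{\Lambda'}$ on the generators as follows. For $x \in \Lambda$, let $\kappa(x,z)$ be the unique element of $\Lambda'$ that sends $z$ to $x \cdot z$. For $g$ in $P$, $\F$ or $A$, and for $g = b$ or $r_j$, let $\kappa(g,z) = g$. Apart from the group law of $\Lambda$, the only relations that involve $\Lambda$ say that it commutes with $K$ and $A$. So $\kappa$ is well defined. It is Borel and satisfies $\kappa(g,z) \cdot z = g \cdot z$. The symmetric construction gives an inverse, so each $\kappa(\cdot,z)$ is a bijection.

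Take a free mixing pmp action $G_{\Lambda'} \actson X$. The diagonal action of $G_{\Lambda'}$ on $Z \times X$ is free and ergodic. The formula $g \cdot (z,x) = (g \cdot z, \kappa(g,z) \cdot x)$ defines a free pmp action of $G_\Lambda$ with the same orbits. The two actions agree on the compact open subgroup $K$. So a Borel fundamental domain for $K$ is a cross section for both, with the same measure and the same equivalence relation. \qed

\subsection{Proof of Theorem \ref{thm.E}}

\noindent{\bf The group.}
Let $P = \mathbb{A}_f \rtimes \Q_+^*$, where $\mathbb{A}_f$ is the group of finite adeles and $\gamma \in \Q_+^*$ acts by $x \mapsto x/\gamma$. Then $\Delta(\gamma) = \gamma^{-1}$. Normalize $\lambda(\widehat{\Z}) = 1$. For $j \geq 0$, put
$$q_j = 3^{j+1} \; , \quad m_j = q_0 \cdots q_{j-1} \; , \quad K_j = m_j^{-1} \widehat{\Z} \; , \quad \gamma_j = 1 + 1/q_j \; .$$
Then $\lambda(K_j) = m_j$, and both $K_{j+1}$ and $\gamma_j K_{j+1} \gamma_j^{-1}$ contain $K_j$. We have $\log \gamma_j > \sum_{i > j} \log \gamma_i$ and $\prod_j \gamma_j < 2$. So the products of finite subsets of $\{\gamma_j\}$ are all distinct and lie in $[1,2]$.

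Let $Q$ be the HNN extension of $P$ by letters $b_j$, $j \geq 0$, where $b_j$ commutes with $K_j$. Put $I_j = \{1,\ldots,2q_j/3\} \times \{0,1\}$. For $(i,\eps) \in I_j$, put $g_{j,i,\eps} = b_j^{2i+\eps} \gamma_j^{\eps}$. We consider words $v = (i_0,\ldots,i_{j-1})$ of length $|v| = j \geq 0$ with $1 \leq i_l \leq 2q_l/3$. Let $G$ be generated by $Q \times \F$ and letters $y_v$, subject to the relations that $y_v$ commutes with $K_j$ and
\begin{equation}\label{eq.yv}
y_v = \prod_{(i,\eps) \in I_j} g_{j,i,\eps} \; y_{vi} \; g_{j,i,\eps}^{-1} \; , \quad\text{where } j = |v|
\end{equation}
and where the product is taken in some fixed order. Killing the $y_v$ gives a retraction onto $Q \times \F$. So $G$ is a totally disconnected lcsc group with $Q \times \F$ as an open subgroup, and the retraction preserves the Haar measure locally. The subgroup $G_0$ contains $\F$, all $b_j$ and all $y_v$, and $G/G_0 = \Q_+^*$.

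Let $\cV$ be a Fr\'echet $G$-module. The cocycles $c : G \to \cV$ that vanish on $Q \times \F$ correspond to the families $\xi_v = c(y_v) \in \cV^{K_{|v|}}$ with
\begin{equation}\label{eq.xiv}
\xi_v = \sum_{(i,\eps) \in I_{|v|}} h_{v,i,\eps} \; \xi_{vi} \; .
\end{equation}
Here $h_{v,i,\eps}$ is the product of the preceding factors in \eqref{eq.yv}, followed by $g_{j,i,\eps}$. It retracts to $g_{j,i,\eps}$. Every factor in \eqref{eq.yv} commutes with $K_j$, so every term in \eqref{eq.xiv} is automatically $K_j$-invariant. Hence an arbitrary choice of the $\xi_v \in \cV^{K_J}$ with $|v| = J$ determines a solution of the equations with $|v| < J$. For the empty word, we get
\begin{equation}\label{eq.iterate}
\xi_\emptyset = \sum_{\alpha \in I_0 \times \cdots \times I_{J-1}} h_\alpha \; \xi_{v(\alpha)} \; .
\end{equation}
If $\alpha = (i_j,\eps_j)_{j < J}$, then $v(\alpha) = (i_j)_{j < J}$, the element $h_\alpha$ retracts to $\prod_j g_{j,i_j,\eps_j}$, and $\Delta(h_\alpha)^{-1} = \gamma_\alpha := \prod_j \gamma_j^{\eps_j}$.

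\medskip\noindent{\bf Proof that $\beta^1_{(2)}(G) = 0$.}
Take $\cV = \cH_{B_G} = \prod_{k \geq 0} L^2((k,k+1] \times G)$. By Lemma \ref{lem.normalize} with $b = b_0$, it suffices to show that \eqref{eq.xiv} has no nonzero solution. Fix $v$ and $k$, and let $J > |v|$. All group elements in \eqref{eq.xiv} satisfy $\Delta \leq 1$. So $1_{(0,k]} \xi_v$ is a bounded $N_{B_G}$-linear function of the vectors $1_{(0,k]} \xi_{v'}$ with $|v'| = J$. There are $(2/3)^J m_J$ of these vectors. Each lies in the range of $1_{(0,k]} \, p_{K_J}$, which has trace $k/m_J$. So $1_{(0,k]} \xi_v$ generates a Hilbert module of dimension at most $(2/3)^J k$. Letting $J \to \infty$, and then $k \to \infty$, we get $\xi_v = 0$.

\medskip\noindent{\bf Proof that $\beta^1_{(2)}(G_0) = \infty$.}
Now take $\cV = \prod_{\gamma \in \Q_+^*} L^2(\gamma G_0)$. It suffices to find a nonzero solution of \eqref{eq.xiv}. Indeed, restricting the cocycle to $G_0$ and projecting onto a suitable factor, we then get a nonzero cocycle into the regular representation of $G_0$ that vanishes on $\F$. By Lemma \ref{lem.normalize} and Proposition \ref{prop.change}, $\beta^1_{(2)}(G_0) > 0$. Since $G_0$ has an automorphism that scales its Haar measure nontrivially, this number must be infinite.

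The components $\xi_v(\gamma) \in L^2(\gamma G_0)^{K_{|v|}}$ are countably many unknowns, each in a finite dimensional right Hilbert $LG_0$-module. Every component of \eqref{eq.xiv} is a bounded $LG_0$-linear equation in finitely many of them. Enumerate the unknowns, starting with $\xi_\emptyset(1)$. Let $H_l$ be the module of values of the first $l$ unknowns that satisfy all equations involving only these. The module of solutions is $\varprojlim H_l$. By Lemma \ref{lem.inverse}, it is enough to prove that $\oIm(H_l \to H_1)$ has dimension at least $1/32$ for every $l$.

Take $J$ larger than the lengths of the words in the first $l$ unknowns. By \eqref{eq.iterate}, we have $\xi_\emptyset(1) = \sum_\alpha h_\alpha \, \xi_{v(\alpha)}(\gamma_\alpha^{-1})$. The pairs $(v(\alpha),\gamma_\alpha)$ are distinct, so the vectors on the right can be chosen independently. Hence the image of $H_l$ contains $p_{K_\alpha} L^2(G_0)$ for every $\alpha$, where $K_\alpha = h_\alpha K_J h_\alpha^{-1}$.

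We have $m_J \leq \lambda(K_\alpha) \leq 2 m_J$. We claim that $\lambda(K_\alpha \cap K_{\alpha'}) \leq 2 m_j$ if the longest common initial segment of $\alpha$ and $\alpha'$ has length $j$. This is clear for $j = J$. For $j < J$, the retraction is injective and measure preserving on $K_\alpha$, and it maps $K_\alpha \cap K_{\alpha'}$ into
$$g \bigl( b_j^{a} \, Q' \, b_j^{-a} \cap b_j^{a'} \, Q' \, b_j^{-a'} \bigr) g^{-1} \; .$$
Here $g$ is the product over the common initial segment, $a \neq a'$, and $Q'$ is generated by $P$ and the $b_i$ with $i \neq j$. By Britton's lemma, the intersection in brackets is $K_j$. Since $\lambda(g K_j g^{-1}) \leq 2 m_j$, the claim follows.

Put $L_j = |I_0| \cdots |I_{j-1}| = (4/3)^j m_j$ and $T = \sum_\alpha p_{K_\alpha} \in LG_0$. For compact open subgroups $C,C'$, we have $\Tr(p_C p_{C'}) = \lambda(C \cap C')/(\lambda(C)\lambda(C'))$. There are $L_J^2/L_j$ pairs $(\alpha,\alpha')$ that agree in the first $j$ entries. Therefore
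$$\Tr(T) \geq \frac{L_J}{2 m_J} \quad\text{and}\quad \Tr(T^2) \leq \sum_{j=0}^J \frac{L_J^2}{L_j} \, \frac{2 m_j}{m_J^2} \leq \frac{8 L_J^2}{m_J^2} \; .$$
By the Cauchy--Schwarz inequality, the support projection of $T$ has trace at least $\Tr(T)^2/\Tr(T^2) \geq 1/32$. Its range lies in $\oIm(H_l \to H_1)$, which concludes the proof. \qed

\appendix
\section{Dimension theory and inverse limits}\label{app.dim}

Let $(N,\Tr)$ be a semifinite von Neumann algebra with separable predual. For an arbitrary right $N$-module $H$, one defines $\dim_N H$ as the supremum of $\Tr(p) \dim_{pNp}(Hp)$ over all projections $p$ of finite trace. Here $\dim_{pNp}$ is L\"uck's dimension for the normalized trace. This dimension does not increase when passing to submodules or quotients, and it is the Murray--von Neumann dimension on Hilbert modules. We use the following results of \cite{KPV15}.
\begin{itemize}
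\item[(D1)] (Lemma A.16.) If $p_j$ is an increasing sequence of projections of finite trace whose central supports tend to $1$, then $\Tr(p_j) \dim_{p_j N p_j}(H p_j)$ increases to $\dim_N H$.
\item[(D2)] (Lemma A.17.) Let $\varphi_k$ be $N$-linear maps from $H$ to Hilbert modules, with kernels that decrease to $\{0\}$. Then $\dim_N \oIm \varphi_k$ increases to $\dim_N H$.
\item[(D3)] (Lemma 2.9.) Let $N \subset M$ be a trace preserving inclusion with trace preserving conditional expectation $E$, and let $H'$ be an $M$-module. If $\theta : H \to H'$ and $\cE : H' \to H$ are $N$-linear and $\cE(\theta(\xi) a) = \xi E(a)$ for all $\xi \in H$ and $a \in M$, then $\dim_N H \leq \dim_M H'$.
\item[(D4)] (Propositions A.12 and A.13; the first goes back to \cite{CG86}.) Assume that $\Tr$ is a state. For an inverse system $(H_k)$ of finitely generated Hilbert modules with limit $H$, we have $\dim_N H = \lim_k \lim_l \dim_N \oIm(H_l \to H_k)$. If $T_k : H'_k \to H_k$ is a morphism of two such systems, with limit $T$, then $H/\operatorname{Im} T$, $H/\oIm T$ and $\varprojlim H_k/\oIm T_k$ have the same dimension.
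\end{itemize}

Without ergodicity, a finite dimensional Hilbert module need not be finitely generated. We therefore need the following variant of (D4).

\begin{lemma}\label{lem.inverse}
Let $(\cC_k)$ be an inverse system of cochain complexes of finite dimensional Hilbert $N$-modules, with all maps bounded. Its limit $\cC$ satisfies
$$\dim_N H^n(\cC) = \dim_N \Hred^n(\cC) = \sup_k \, \inf_{l \geq k} \, \dim_N \oIm\bigl( \Hred^n(\cC_l) \to \Hred^n(\cC_k) \bigr) \; .$$
The infimum and the supremum are monotone limits. Taking complexes concentrated in one degree, we get a formula for the dimension of an inverse limit of modules.
\end{lemma}

\begin{proof}
Denote the modules on the right by $H_{k,l}$. Their dimension decreases in $l$ and increases in $k$. If $\Tr$ is a state and all cochain modules are finitely generated, the lemma is (D4), applied to the coboundary maps from the $(n-1)$-cochains to the $n$-cocycles.

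In general, take a finite projection $q \in N$ with central support $1$. Each of the countably many modules $\cC_k^i$ has a center valued dimension relative to $q$ that is finite almost everywhere. So there are central projections $z_j$ increasing to $1$ such that $p_j = q z_j$ has finite trace and such that each of these center valued dimensions is bounded on each $z_j$. Then all $\cC_k^i p_j$ are finitely generated over $p_j N p_j$. By the first case and (D1), both $H^n(\cC)$ and $\Hred^n(\cC)$ have dimension $\sup_j \sup_k \inf_l \dim_N (H_{k,l} z_j)$. For fixed $k$,
$$0 \leq \dim_N H_{k,l} - \dim_N (H_{k,l} z_j) \leq \dim_N \bigl(\cC_k^n (1-z_j)\bigr) \; ,$$
and the right hand side is independent of $l$ and tends to zero as $j \to \infty$. The lemma follows.
\end{proof}

\end{document}
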